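\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\re}{\noindent{\bf Remark}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}

\begin{document}

\title{Nonlocality in Interacting String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the locality of free string field theory survives the interaction. For the open bosonic string and the open superstring, in four or more flat dimensions, we prove that it does not. No tempered covariant field is local with respect to a photon field at first order in the string coupling. The field may create any superposition of infinitely many mass levels, and its first order term is arbitrary. In this sense open string theory is not the weak coupling limit of a Wightman theory. The only dynamical input is the on-shell three-point coupling of the photon.
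\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

\subsection{Overview}

Dimock \cite{Dim02} asked for string fields that obey the field equation and are at once Lorentz covariant and strictly local. For free strings they exist. He constructed covariant fields with a local commutator, and Tomassini \cite{Tom08} showed that the constraints leave room for observables with compact support. A free string theory, however, is only a list of masses and spins. Whether string theory is local is really a question about its interaction.

Lowe, Susskind and Uglum \cite{LSU94} found that the light-cone string fields fail to commute at spacelike separation at first order in the coupling $g$; see also \cite{LPSTU95}. They pointed out that this does not settle the matter. Fields for single glueballs in a large $N$ gauge theory also look nonlocal, although the theory is local. Its local operators create infinitely many resonances at once. They left open whether string theory has a local formulation. An older form of the same problem is the search for local currents in the dual resonance model.

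We show that for open strings there is no such formulation by tempered fields. Let $O$ be a covariant free field with finitely many components, which creates string states of any masses with polynomially bounded weights. Let $F$ be a field strength which creates the photon, along with any massive states. Allow arbitrary first order corrections to both, provided the three-point amplitudes they define are those of string theory. If the commutator of the corrected fields is tempered and vanishes at spacelike separation to first order, then $O=0$. This is Theorem \ref{main} and its corollary. We may take $O=F$, so the photon itself has no local field. The tachyon plays no part, and the result holds for the superstring, including the theory on a D3-brane.

The idea is as follows. There are waves of finite smoothness which vanish inside both light cones of a point. A local field at that point cannot feel them, and this imposes infinitely many sum rules on the states it creates. The sum rules keep the transverse displacement of the ends of the string bounded as the time resolution is refined. A state could achieve this only by squeezing its high frequency oscillators. But a virial identity shows that in a state of bounded spin these oscillators are almost unexcited. The uncertainty principle then gives a contradiction.

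The sum rules are of the superconvergence type introduced in \cite{AFRF66}. The logarithmic growth of a string with resolution is due to Karliner, Klebanov and Susskind \cite{KKS88}, \cite{Sus93}, and the same spreading appears in \cite{LSU94}. Our task is to show that no superposition of levels can undo it.

Off-shell dual amplitudes with pointlike features were constructed in \cite{Sch73}, \cite{CoFa75}, \cite{Gre76}. A nonexistence result for off-shell amplitudes required to be dual and factorizable on the usual spectrum is given in \cite{CoFr75}. We assume no dual form off shell. The nonlocality of particular string field actions is discussed in \cite{ElWo89}, \cite{ErGr04}, while our result does not refer to an action. String amplitudes also violate lower bounds of Cerulus--Martin type \cite{BTY23}, but those bounds rest on analyticity and growth assumptions which are not known to follow from locality.

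\subsection{Polynomial approximation}

The sum rules will let us subtract polynomials in $1/m$ from functions of an integer $m$. We first show that degree about $\La^{1/2}$ is enough to resolve the scale $m\sim\La$. Throughout, $C$ denotes a constant which may change from line to line.

\begin{lem}\label{approx}
Fix an integer $\nu\geq2$. Let $H$ range over a set of smooth functions supported in $3\leq|x|\leq4$, with each derivative uniformly bounded. For large $\La$ and integers $n$ with $\La^{1/2}\leq n\leq\La^{2/3}$ there is a polynomial $Q(y)=\sum_{r=\nu}^{\nu+4n}Q_ry^r$ such that for all integers $m\neq0$
\begin{equation}\label{error}
|H(m/\La)-Q(1/m)|\leq C\left(\frac{\La}{n^2}\right)^2\left(1+\frac{|m|}{\La}\right)^{-\nu}.
\end{equation}
The constant is independent of $H,\La,n$.
\end{lem}

\pr Put $\eta=n/\La$ and
\begin{equation}
\varpi(z)=\prod_{j=1}^n\left(1-\frac{j^2z^2}{\La^2}\right),\qquad
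G(z)=\frac{H(1/z)}{z^\nu\varpi(z)}.
\end{equation}
For complex $|z|\leq1$ we have $|\log\varpi(z)|\leq Cn^3/\La^2\leq C$. Hence $G$, which is supported in $1/4\leq|z|\leq1/3$, has uniformly bounded derivatives. The periodic function $\Phi(\theta)=G(\eta^{-1}\sin\theta)$ can be written
\begin{equation}
\Phi(\theta)=\sum_{l\in\bbZ}\Phi_0\big((-1)^l(\theta-l\pi)/\eta\big),
\end{equation}
where $\Phi_0$ stays in a bounded subset of $C_0^\infty(-1,1)$.

Let $\zeta$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Multiply the $j$th Fourier coefficient of $\Phi$ by $\zeta(j/n)$. The result is a trigonometric polynomial invariant under $\theta\to\pi-\theta$, so it is $Q_*(\sin\theta)$ for a polynomial $Q_*$ of degree at most $2n$. This operation cuts off the Fourier transform of $\Phi_0$ at frequency $n\eta\geq1$. That changes $\Phi_0$ by $O((n\eta)^{-2})$ in every Schwartz seminorm. Summing over $l$ gives
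\begin{equation}
|G(z)-Q_*(\eta z)|\leq C(n\eta)^{-2}(1+|z|)^{-\nu},\qquad|\eta z|\leq1.
\end{equation}

Define $Q(y)=z^\nu\varpi(z)Q_*(\eta z)$ with $z=\La y$, and take $y=1/m$. If $|m|\leq n$, both $\varpi(z)$ and $H(m/\La)$ vanish. If $|m|>n$, then $|\eta z|<1$ and $0<\varpi(z)\leq1$. The error is therefore at most $C(n\eta)^{-2}|z|^\nu(1+|z|)^{-\nu}$, which is (\ref{error}).

\section{The single string}

\subsection{Physical states}\label{states}

Spacetime is $\bbR^d$ with $p^2=-(p^0)^2+|\vec p|^2$, and $\al'=1/2$. We treat together the open bosonic string with $4\leq d\leq26$ and the open superstring, in the Ramond--Neveu--Schwarz form with the GSO projection, with $4\leq d\leq10$. Below the critical dimension our spacetime is a single flat D-brane, and the remaining directions only contribute oscillators. The model of \cite{Dim02} is the bosonic case with $d=26$.

We describe physical states in light-cone coordinates $p^\pm=(p^0\pm p^{d-1})/\sqrt2$ and $\tilde p=(p^1,\dots,p^{d-2})$. By the no-ghost theorem this is equivalent to the covariant description. A state is a function of $(p^+,\tilde p)$ with values in a Hilbert space $\cF=\bigoplus_N\cF_N$. The level $\cF_N$ is finite dimensional and has mass $M^2=2N$. Thus $N=0$ is massless, and $N=-1$ is the bosonic tachyon. We only need the fiber at $\tilde p=0$.

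We use three standard facts. See \cite{GGRT73}, \cite{DDF72} and \cite[Sections 2.3, 4.3 and Chapter 7]{GSW87}, with \cite{Pol98} for branes and \cite{GoOl86} for the fermion currents.

\medskip\noindent{\bf Oscillators.} There are operators $\al^I_n$ on $\cF$, with $I=1,\dots,c$ and $n\in\bbZ$, which lower the level by $n$ and satisfy
\begin{equation}
[\al^I_m,\al^{I'}_n]=m\,\de^{II'}\de_{m+n},\qquad(\al^I_n)^*=\al^I_{-n}.
\end{equation}
For the bosonic string $c=24$, and these are the transverse oscillators. For the superstring $c=12$. The first eight are the transverse oscillators, and the last four are the currents obtained by pairing the eight transverse fermions. Only these four have $\al^I_0\neq0$. In both cases the transverse Virasoro operators are
\begin{equation}
L_n=\frac12\sum_I\sum_{k\in\bbZ}:\al^I_{n-k}\al^I_k:.
\end{equation}
They have central charge $c$, they satisfy $[L_n,\al^I_m]=-m\al^I_{m+n}$, and $L_0=N+c/24$ on $\cF_N$. We abbreviate $a_n=\al^1_n$.

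\medskip\noindent{\bf Lorentz transformations.} Boosts in the $(0,d-1)$ plane rescale $p^+$ and act trivially on $\cF$. Let $R_\theta$ be the rotations in the $(1,d-1)$ plane, suitably oriented. On states at rest in $\cF_N$, $N\geq1$, they act by $e^{i\theta J}$, where $J=K/M$ and
\begin{equation}\label{K}
K=-i(A-A^*)+K',\qquad A=\sum_{n\geq1}\frac1na_{-n}L_n.
\end{equation}
For the bosonic string $K'=0$. For the superstring $K'=W_0$, where
\begin{equation}
W_n=\sum_{j=2}^8\sum_{k\in\bbZ}\al^j_{n-k}S^j_k
\end{equation}
and $S^j$ is the current formed from the fermions $1$ and $j$. It commutes with $\al^1,\dots,\al^8$ and satisfies
\begin{equation}\label{current}
(S^j_k)^*=S^j_{-k},\qquad[L_n,S^j_k]=-kS^j_{n+k},\qquad
\tfrac12(S^j_0)^2+\sum_{k\geq1}S^j_{-k}S^j_k\leq L_0.
\end{equation}
In particular $[L_n,K']=nW_n$. The operator $K$ is defined on every level and preserves it. We write $\Pi_t$ for the spectral projection onto $|J|>t$.

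\medskip\noindent{\bf The photon vertex.} Let a string in the state $f\in\cF_{N+m}$, $m\neq0$, pass to level $N$ by absorbing a photon with $k^+=0$, $\tilde k=0$ and polarization along the axis $2$. (For $m>0$ the photon has negative energy, that is, it is emitted.) Up to a nonzero constant the amplitude is the vector
\begin{equation}\label{vertex}
e_m\,\al^2_mf\in\cF_N,\qquad e_m=1-(-1)^m.
\end{equation}
The two terms in $e_m$ come from the two ends of the string.

\subsection{Energy bounds}

In this subsection and the next, $f\in\cF_N$ is a unit vector, $N\geq0$, and $E=N+1$. Constants do not depend on $N$ or $f$. The formula for $L_0$ gives
\begin{equation}\label{lower}
\sum_I\sum_{k\geq0}\|\al^I_kf\|^2\leq2E.
\end{equation}
By iteration, the corresponding sum for products of $j$ such operators is at most $(2E)^j$. Taking the adjoint of (\ref{lower}) gives
\begin{equation}\label{raise}
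\Big\|\sum_I\sum_{k\geq0}\al^I_{-k}f_{I,k}\Big\|^2\leq2E\sum_{I,k}\|f_{I,k}\|^2,\qquad f_{I,k}\in\cF_{N-k}.
\end{equation}
By (\ref{current}) the same bounds hold for each $S^j$. For $n\geq0$ we split $L_n=L_n'+L_n''$, with
\begin{equation}
L_n'=\sum_I\sum_{k\geq1}\al^I_{-k}\al^I_{k+n},\qquad
L_n''=\frac12\sum_I\sum_{k=0}^n\al^I_k\al^I_{n-k}.
\end{equation}

\begin{lem}\label{energy}\
\begin{enumerate}
\item $\|L_n'f\|\leq2E$ and $\sum_{n\geq1}n^{-1}\|L_n''f\|^2\leq CE^2$.
\item On $\cF_N$ the operators $A$ and $K$ have norm at most $CE^{3/2}$.
\item $|(f,[K',A]f)|\leq CE^2$.
\end{enumerate}
\end{lem}

\pr The bound on $L_n'$ follows from (\ref{raise}) and (\ref{lower}). Since $L_n''$ has $c(n+1)$ terms, the Schwarz inequality gives
\begin{equation}
n^{-1}\|L_n''f\|^2\leq C\sum_I\sum_{k=0}^n\|\al^I_k\al^I_{n-k}f\|^2.
\end{equation}
Summing over $n$ proves the first claim. Next, by (\ref{raise}),
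\begin{equation}
\|Af\|^2\leq2E\sum_{n\geq1}n^{-2}\|L_nf\|^2\leq CE^3.
\end{equation}

Split $W_n=W_n'+W_n''$ in the same way, with $W_n''$ containing the terms $0\leq k\leq n$. The same argument gives $\|W_n'f\|\leq CE$ and $\sum_{n\geq1}n^{-1}\|W_n''f\|^2\leq CE^2$. As $K'=W_0'$, the second claim follows. Since $W_nf=0$ for $n>E$, we also get $\sum_{n\geq1}\|W_nf\|^2\leq CE^3$. Finally $K'$ commutes with $a_n$, so $[K',A]=-\sum_{n\geq1}a_{-n}W_n$. The Schwarz inequality and (\ref{lower}) give the third claim.

\subsection{States of low spin}

In a general state $\sum_nn\log n\,\|a_nf\|^2$ can be as large as $E^2\log E$, because one quantum can carry all the energy. Bounded spin removes the logarithm.

\begin{lem}\label{virial}
If $\|Kf\|\leq\sigma E^{1/2}$, then
\begin{equation}\label{soft}
\sum_{n\geq1}n\log n\,\|a_nf\|^2\leq C(1+\sigma)E^2.
\end{equation}
\end{lem}

\pr Let $B=A+A^*$. Then $[K,B]=2i[A^*,A]+[K',B]$ and $|(f,[K,B]f)|\leq2\|Kf\|\|Bf\|$. Lemma \ref{energy} therefore gives
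\begin{equation}\label{vir}
|(f,[A^*,A]f)|\leq C(1+\sigma)E^2.
\end{equation}

We compute this commutator. For $m,n\geq1$,
\begin{equation}
\begin{split}
[L_{-m}a_m,a_{-n}L_n]={}&m\de_{mn}L_{-m}L_n+mL_{-m}a_{-n}a_{m+n}+n\,a_{-m-n}L_na_m\\
&-a_{-n}\Big((m+n)L_{n-m}+\frac c{12}(m^3-m)\de_{mn}\Big)a_m.
\end{split}
\end{equation}
In the second term use $L_{-m}a_{-n}=a_{-n}L_{-m}+na_{-m-n}$. Divide by $mn$ and sum. For $m\neq n$ the total coefficient of $a_{-n}L_{n-m}a_m$ is $1/\min(m,n)-1/m-1/n=-1/\max(m,n)$. We obtain
\begin{equation}\label{identity}
\begin{split}
[A^*,A]={}&\sum_{n\geq1}\frac1nL_{-n}L_n-\sum_{m,n\geq1}\frac{a_{-n}L_{n-m}a_m}{\max(m,n)}\\
&-\sum_{n\geq1}\frac1na_{-n}L_0a_n+\sum_{n\geq1}\Big(n-1-\frac c{12}\big(n-\frac1n\big)\Big)a_{-n}a_n.
\end{split}
\end{equation}

The last two sums have expectation $O(E^2)$ by (\ref{lower}), since only $n\leq E$ contributes. In the double sum we split $L_{n-m}$ as above, taking adjoints when $n<m$. The primed part has expectation
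\begin{equation}
\sum_I\sum_t\sum_{m,n=1}^{t-1}\frac{(\al^I_{t-n}a_nf,\ \al^I_{t-m}a_mf)}{\max(m,n)}.
\end{equation}
The matrix $1/\max(m,n)$ has norm at most $4$ on $\ell^2$ \cite[Theorem 341]{HLP52}, so this is $O(E^2)$. The double primed part has expectation bounded by
\begin{equation}
2\sum_n\frac1n\|a_nf\|\,\Big\|\sum_{m=1}^nL''_{n-m}a_mf\Big\|.
\end{equation}
The inner sum consists of at most $cn^2$ terms $\frac12\al^I_k\al^I_la_mf$, with $k+l+m=n$. Two applications of the Schwarz inequality bound the whole by $CE^{1/2}E^{3/2}$. Thus (\ref{vir}) and (\ref{identity}) bound $\sum_nn^{-1}\|L_nf\|^2$, and with Lemma \ref{energy} we get
\begin{equation}\label{Lprime}
\sum_{n\geq1}\frac1n\|L_n'f\|^2\leq C(1+\sigma)E^2.
\end{equation}

It remains to estimate the left side from below. For fixed $I,I',t$ put $\phi(k)=\al^I_k\al^{I'}_{t-k}f$ when $1\leq k<t$, and $\phi(k)=0$ otherwise. Normal ordering gives
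\begin{equation}\label{order}
\|L_n'f\|^2=\sum_I\sum_{k\geq1}k\|\al^I_{k+n}f\|^2+\sum_{I,I',t}{\rm Re}\sum_k(\phi(k+n),\phi(k)).
\end{equation}
We have $\sum_{n\geq1}n^{-1}\cos n\theta=-\log|2\sin(\theta/2)|\geq-\log2$. By Parseval's identity the second term of (\ref{order}) therefore contributes at least
\begin{equation}
-\log2\sum_{I,I',t,k}\|\phi(k)\|^2\geq-CE^2
\end{equation}
to the left side of (\ref{Lprime}). In the first term keep only $I=1$. The coefficient of $\|a_mf\|^2$ is then $\sum_{n\leq m}(m-n)/n\geq m\log m-m$. Since $\sum_mm\|a_mf\|^2\leq2E^2$, this proves (\ref{soft}).

\subsection{Sum rules}

We now show that a certain system of linear equations has no tempered solution. In the next section we derive these equations from locality.

\begin{thm}\label{single}
Let $f_N\in\cF_N$ for $N\geq0$, and put $f_N=0$ for $N<0$. Suppose that:
\begin{enumerate}
\item $\|f_N\|$ grows at most polynomially.
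\item $\|Kf_N\|\leq\sigma(N+1)^{1/2}\|f_N\|$ for some constant $\sigma$.
\item There are $r_1,s_1$ such that for all $N\geq1$ and all integers $r\geq r_1$
\begin{equation}\label{sumrule}
\Pi_{r+s_1}\sum_{m\neq0}m^{-r}e_m\,\al^2_mf_{N+m}=0.
\end{equation}
\end{enumerate}
Then every $f_N$ is zero.
\end{thm}

\pr Suppose not. Constants may now depend on the sequence $f_N$, but not on the scale $\La$ introduced below.

\medskip\noindent{\it Step 1. Choice of scale.} Let $\Sigma(\La)=\sum_{N\leq\La}\|f_N\|^2$, and choose an integer $\kappa$ with $\La^{-\kappa}\Sigma(\La)\to0$. This ratio is eventually positive, and it attains its maximum on every half line of integers. Hence there are arbitrarily large integers $\La$ with $\Sigma(t\La)\leq t^\kappa\Sigma(\La)$ for all $t\geq1$. We use only such $\La$. A dyadic decomposition gives
\begin{equation}\label{doubling}
\sum_N(1+N/\La)^{-\kappa-1}\|f_N\|^2\leq C\,\Sigma(\La).
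\end{equation}

Fix smooth functions $\chi,h$ with values in $[0,1]$. Let $\chi$ be supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Let $h$ be supported in $[3,4]$ and equal to $1$ on $[13/4,15/4]$. Define
\begin{equation}
\psi=\sum_N\chi(N/\La)f_N,\qquad b=\sum_{m\geq1}e_mh(m/\La)\al^2_m,\qquad u=b^*\psi.
\end{equation}
Then $\|\psi\|^2\geq\Sigma(\La)>0$ and $\|K\psi\|\leq C\La^{1/2}\|\psi\|$. Since $b$ lowers the level by at least $3\La$, we have $b\psi=bK\psi=0$. The commutator $[b,b^*]$ is a number of size $O(\La^2)$, so $\|u\|\leq C\La\|\psi\|$. The vector $u$ lies in the levels $3\La\leq N\leq6\La$.

\medskip\noindent{\it Step 2. The sum rules bound the spin of $u$.} The components of $u$ are
\begin{equation}
u_N=\sum_{m\neq0}H_N(m/\La)\,e_m\al^2_mf_{N+m},\qquad H_N(x)=h(-x)\chi(x+N/\La).
\end{equation}
Apply Lemma \ref{approx} to the functions $H_N$, with an integer $\nu\geq\max(r_1,\kappa+2)$. For large $\La$ we have $5n\geq\nu+4n+s_1$. By (\ref{sumrule}), subtracting the polynomial does not change $\Pi_{5n}u_N$. Thus
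\begin{equation}
\Pi_{5n}u_N=\Pi_{5n}\sum_{m\neq0}\de_N(m)\,\al^2_mf_{N+m},
\end{equation}
where $|\de_N(m)|\leq C\ep\,(1+|m|/\La)^{-\nu}$ and $\ep=(\La/n^2)^2$.

By (\ref{raise}), the sum over $m<0$ has norm squared at most $C\ep^2\La\,\Sigma(6\La)$. There are $O(\La)$ values of $N$, so these terms contribute at most $C\ep^2\La^2\Sigma(\La)$ to $\|\Pi_{5n}u\|^2$. By the Schwarz inequality, the sum over $m>0$ has norm squared at most
\begin{equation}
C\ep^2\La\sum_{m>0}(1+m/\La)^{-\nu}\|\al^2_mf_{N+m}\|^2.
\end{equation}
Since $N\leq6\La$, we may replace $1+m/\La$ by $1+N'/\La$ with $N'=N+m$, at the cost of a constant. Sum over $N$ at fixed $N'$ and use (\ref{lower}) and (\ref{doubling}). The result is again at most $C\ep^2\La^2\Sigma(\La)$. Choosing $n=\lfloor t/5\rfloor$ we conclude that
\begin{equation}
\|\Pi_tu\|\leq C(\La/t^2)^2\,\La\|\psi\|,\qquad10\La^{1/2}\leq t\leq\La^{2/3}.
\end{equation}

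For smaller $t$ we use $\|u\|\leq C\La\|\psi\|$. For larger $t$ we use the bound at $t=\La^{2/3}$, and $\Pi_tu=0$ for $t>C\La$ by Lemma \ref{energy}. Hence
\begin{equation}
\|Ju\|^2=\int_0^\infty2t\,\|\Pi_tu\|^2dt\leq C\La^2\|\psi\|^2\big(\La+\La+\La^{2/3}\big).
\end{equation}
Since $K=MJ$, this gives
\begin{equation}\label{Ku}
\|Ku\|\leq C\La^2\|\psi\|.
\end{equation}

\medskip\noindent{\it Step 3. The ends of the string are confined.} Because $b\psi=bK\psi=0$,
\begin{equation}
bKu=Y\psi+[b,b^*]K\psi,\qquad Y=[b,[K,b^*]].
\end{equation}
By (\ref{lower}) the norm of $b$ on the levels $N\leq6\La$ is $O(\La)$. So (\ref{Ku}) implies
\begin{equation}\label{confined}
\|Y\psi\|\leq C\La^3\|\psi\|.
\end{equation}

The operator $K'$ is linear in $\al^2$ and does not contribute to $Y$. For the rest of (\ref{K}) we use $[\al^2_l,[L_n,\al^2_{-m}]]=lm\,\de_{l+n,m}$. With $\phi_m=m\,e_mh(m/\La)$ we find
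\begin{equation}
Y=i\sum_{n\geq1}\frac{\rho_n}n(a_n-a_{-n}),\qquad\rho_n=\sum_m\phi_m\phi_{m+n}.
\end{equation}
Thus $Y$ is symmetric. Up to a factor of order $\La^3$, it is the oscillating part of the coordinate $X^1$, averaged over the two ends and over a time $1/\La$. All $\phi_m$ are nonnegative. Keeping only the odd $m$ in $[13\La/4,14\La/4]$ shows that, for large $\La$,
\begin{equation}\label{rho}
\rho_n\geq\La^3\qquad\text{for even }n\leq\La/4.
\end{equation}

\medskip\noindent{\it Step 4. The uncertainty principle.} Let $D$ be the set of even integers between $\La/\sqrt{\log\La}$ and $\La/4$. Put
\begin{equation}
Z=\sum_{n\in D}\frac{a_n}n,\qquad L=[Z,Z^*]=\sum_{n\in D}\frac1n=\frac14\log\log\La+O(1).
\end{equation}
Apply Lemma \ref{virial} to each component of $\psi$. This gives
\begin{equation}
\|Z\psi\|^2\leq\Big(\sum_{n\in D}\frac1{n^3\log n}\Big)\sum_nn\log n\,\|a_n\psi\|^2\leq C\La^{-2}\La^2\|\psi\|^2.
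\end{equation}
Hence $\|Z^*\psi\|^2\leq(L+C)\|\psi\|^2$. On the other hand $[Z,Y]=-i\sum_{n\in D}\rho_n/n$. By (\ref{rho}) and (\ref{confined}),
\begin{equation}
\La^3L\,\|\psi\|^2\leq\|Y\psi\|\big(\|Z\psi\|+\|Z^*\psi\|\big)\leq C\La^3(1+\sqrt L)\|\psi\|^2.
\end{equation}
Since $L\to\infty$ as $\La\to\infty$, this is a contradiction.

\section{String field theory}

\subsection{Free fields}

Let $\cH$ be the one-string Hilbert space, and let $\Om$ be the vacuum of the Fock space over $\cH$. As in \cite{Dim02}, our free fields do not create tachyons.

\begin{defn}
A \emph{free field} is a Poincar\'e covariant family $O_w(x)$, linear in the creation and annihilation operators of the levels $N\geq0$ and closed under adjoints. The index $w$ runs linearly over a finite dimensional representation $\cW$ of the double cover of the Lorentz group. The wave function of $O_w(0)\Om$ at level $N$ is denoted $f_{w,N}(p)$. The field is \emph{tempered} if its values at rest grow at most polynomially in $N$.
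\end{defn}

The last condition says that the two-point function is a tempered distribution. Let $s$ be the largest frequency of $R_\theta$ on $\cW$.

\begin{lem}\label{free}
Let $O\neq0$ be a tempered free field. There are $w\in\cW$, a real number $\lambda$, and a nonzero sequence $f_N\in\cF_N$ such that
\begin{equation}\label{scaling}
f_{w,N}(p^+,\tilde p=0)=(p^+)^\lambda f_N\qquad\text{for all }N.
\end{equation}
This sequence satisfies the first two hypotheses of Theorem \ref{single}.
\end{lem}

\pr The Lorentz group is transitive on each mass shell. So some $f_{w,N}$ is nonzero at $p^+=1$, $\tilde p=0$. The boosts in the $(0,d-1)$ plane are diagonalizable on $\cW$ with real exponents, so we may take $w$ to be an eigenvector. Covariance then gives (\ref{scaling}). At rest $p^+=\sqrt N$, and polynomial growth follows.

For $N\geq1$ and $p$ at rest, $e^{i\theta J}f_{w,N}(p)=f_{R_\theta w,N}(p)$. Hence $\Pi_sf_N=0$, and $\|Kf_N\|\leq s\sqrt{2N}\|f_N\|$. On $\cF_0$ the operator $K$ is bounded. This completes the proof.
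\bigskip

Fix $N\geq1$, and let $p=(M,0,\dots,0)$ with $M^2=2N$. Define
\begin{equation}
\Delta(k)=(p-k)^2+M^2=k^2+2Mk^0.
\end{equation}
The momentum $q=p-k$ has the mass of level $N+m$ when $\Delta(k)+2m=0$. We call this surface the \emph{$m$th shell}. Let $\ell_0=(1,0,\dots,0,-1)$ and $\ell_\theta=R_\theta\ell_0$. The null line through $\ell_\theta$ meets the $m$th shell at $k=-m\ell_\theta/M$.

For such $k$, with $m\neq0$, let $V_w(k)\in\cF_N$ be the amplitude for the state $f_{w,N+m}(q)$ to absorb a photon of momentum $k$, polarized along the axis $2$. By (\ref{vertex}) and rotation invariance,
\begin{equation}\label{V}
\begin{split}
V_w(-m\ell_0/M)&=e_m\,\al^2_mf_{w,N+m}(p^+=\sqrt N,\tilde p=0),\\
V_{R_\theta w}(R_\theta k)&=e^{i\theta J}V_w(k).
\end{split}
\end{equation}

\subsection{First order}\label{first}

We now extract from the axioms the properties we need. Suppose that, on the Fock space of incoming strings, we have covariant fields
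\begin{equation}
O^g=O+gO'+\cdots,\qquad F^g_{\mu\nu}=F_{\mu\nu}+gF'_{\mu\nu}+\cdots.
\end{equation}
Here $O$ and $F$ are tempered free fields. The massless part of $F$ is the Maxwell field strength, and its massive part is arbitrary. As always for a cubic coupling, $O'$ and $F'$ are quadratic in creation and annihilation operators. We make no assumption about their form off shell.

Write $\square F^g_{02}=j+gj'+\cdots$. The order $g$ term of $[O^g_w(x),\square F^g_{02}(y)]\Om$ has the one-string component
\begin{equation}\label{Psi}
\Psi_w(x,y)=P_\cH\big([O_w(x),j'(y)]+[O'_w(x),j(y)]\big)\Om.
\end{equation}
Its norm squared is a term of order $g^2$ in a four-point function. The Wightman axioms at this order ask that $\Psi_w$, and its analogues for the other components of $F$, be tempered $\cH$-valued distributions which vanish for spacelike $x-y$.

By translation covariance, the wave function of $\Psi_w$ at level $N$ has the form $e^{-ip\cdot x}T(p;y-x)$. Smear it with $h_1(x)h_2(y-x)$, for a fixed $h_1$ whose Fourier transform is $1$ on a given compact set of momenta. The map $h_2\mapsto T(\cdot\,;h_2)$ into $L^2$ of that set is bounded in a Schwartz norm whose order does not depend on $N$. Raising this order by an amount depending only on $d$ makes the map Hilbert--Schmidt. So for almost every $p$, $T(p;\cdot)$ is a tempered distribution whose order is bounded independently of $N$. By Lorentz covariance this holds for every $p$. We take $p$ at rest and write
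\begin{equation}
T(y)=\int e^{-ik\cdot y}\,\tilde T(k)\,dk.
\end{equation}

The field $j$ is a sum of free fields with $M^2\geq2$. Hence the second term in (\ref{Psi}) does not contribute to $\tilde T$ in the region $|k^2|<1$. In the first term, the part of $O$ at level $N+m$ obeys its Klein--Gordon equation in $x$. It therefore contributes a simple layer on the $m$th shell. The density of this layer is the matrix element of $j'$ between $f_{w,N+m}(q)$ and the state at rest. By the LSZ formula, its value at $k^2=0$ is a constant times $k^0$ times the amplitude for absorbing a photon. To say that the interaction is that of string theory is to say that this amplitude is (\ref{V}).

We keep only these consequences.

\begin{defn}\label{local}
A tempered free field $O$ is \emph{local at first order} if there are integers $r_0,\beta\geq0$ with the following property. For each $w\in\cW$ and $N\geq1$ there is an $\cF_N$-valued distribution $T$ on $\bbR^d$ such that:
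\begin{enumerate}
\item (Temperedness) $\|T(h)\|\leq C_N\sup_y\,(1+|y|)^{r_0}\sum_{|\mu|\leq r_0}|\partial^\mu h(y)|$.
\item (Locality) $T$ is supported in $y^2\leq0$.
\item (Spectrum) In the region $|k^2|<1$,
\begin{equation}
\tilde T(k)=\sum_{m\geq-N}\de(\Delta(k)+2m)\,\Ga_m(k),
\end{equation}
where $\Ga_m$ is a distribution on the $m$th shell.
\item (String coupling) At the points $k=-m\ell_\theta/M$ with $m\neq0$,
\begin{equation}
\Ga_m(k)=\gamma_N\,(k^0)^\beta\,V_w(k),
\end{equation}
where $\gamma_N\neq0$ is a constant.
\end{enumerate}
\end{defn}

\res
\begin{enumerate}
\item The next lemma shows that $\Ga_m$ is continuous near $k^2=0$, so the fourth condition makes sense.
\item The field strength gives $\beta=1$, and its time derivatives give $\beta>1$. An electromagnetic current in place of $\square F_{02}$ gives $\beta=0$.
\item The conditions hold in a theory of finitely many fields with a polynomial cubic vertex, when $V_w$ is the amplitude of that theory. There $j=0$ and $j'$ is a Wick polynomial, so $T$ is a sum of plane waves times derivatives of commutator functions. They also allow for the situation in a large $N$ gauge theory, where both $O$ and $F$ create infinitely many resonances.
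\end{enumerate}

\begin{lem}\label{regular}
Under the first three conditions, $\Ga_m$ is continuous where $|k^2|\leq1/2$. There it satisfies $\|\Ga_m(k)\|\leq C_N(1+|k|)^{3r_0+1}$, uniformly in $m$.
\end{lem}

\pr If $q=p-k$ has $q^2\leq0$ and $q^0\leq0$, then $-k^2\geq M^2\geq2$. So $q^0>0$ on the part of each shell in $|k^2|<1$. There the shell is a smooth graph over $\vec k$, with measure $d\vec k/2q^0$.

Fix $k_*$ on the $m$th shell with $|k_*^2|\leq1/2$. Let $\de=\ep_N/(1+|k_*|)$, with $\ep_N\leq1$ so small that the ball of radius $\de$ about $k_*$ lies in $|k^2|<1$ and meets no other shell. Let $\varphi$ be smooth, supported in the unit ball and equal to $1$ near the origin. Put
\begin{equation}
T_*(y)=\int e^{-ik\cdot y}\,\varphi\big((k-k_*)/\de\big)\,\tilde T(k)\,dk.
\end{equation}
This is the convolution of $T$ with $\de^de^{-ik_*\cdot y}\check\varphi(\de y)$, where $\check\varphi$ is a fixed Schwartz function.

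The point $(0,\vec y)$ has distance $|\vec y|/\sqrt2$ from the cone $y^2\leq0$. When $\de|\vec y|\geq1$, we may therefore multiply the test function by a smooth cutoff which vanishes within distance $|\vec y|/4$ of this point. Temperedness and the rapid decay of $\check\varphi$ then give, for all $\vec y$,
\begin{equation}
\|T_*(0,\vec y)\|\leq C_N(1+|k_*|)^{r_0}\,\de^{d-2r_0}\,(1+\de|\vec y|)^{-d}.
\end{equation}
The integral over $\vec y\in\bbR^{d-1}$ is at most $C_N(1+|k_*|)^{3r_0}$. But $T_*(0,\cdot)$ is the spatial Fourier transform of $\varphi((k-k_*)/\de)\,\Ga_m/2q^0$. So this density is continuous and obeys the same bound. Since $q^0\leq M+|k|$, the lemma follows.

\subsection{Locality}

We test the commutator against a wave which vanishes inside both light cones.

\begin{lem}\label{waves}
Under the first three conditions, for each integer $r\geq3r_0+4$ the function
\begin{equation}\label{trig}
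\theta\mapsto\sum_{m\neq0}m^{-r}\,\Ga_m(-m\ell_\theta/M)
\end{equation}
is a trigonometric polynomial of degree at most $r$.
\end{lem}

\pr The series converges uniformly by Lemma \ref{regular}. Let $l$ be an integer with $|l|>r$. With $t_+=\max(t,0)$, define
\begin{equation}
U(y)=\frac1{r!}\int_0^{2\pi}e^{il\theta}\,(-\ell_\theta\cdot y)_+^r\,d\theta.
\end{equation}
In the backward cone $-\ell_\theta\cdot y\leq0$ for all $\theta$, so $U=0$. In the forward cone $-\ell_\theta\cdot y\geq0$ for all $\theta$. Its $r$th power is a trigonometric polynomial of degree at most $r$, so again $U=0$. Thus $U$ is of class $C^{r-1}$, its derivatives up to this order are polynomially bounded, and they all vanish on $y^2\leq0$.

Let $T'$ be the distribution with Fourier transform $\Delta\tilde T$. It has order at most $r_0+2$ and is supported in $y^2\leq0$. The factor $\Delta$ removes the shell $m=0$, so this Fourier transform vanishes near $k=0$. Choose
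\begin{equation}
\chi(y)=\int e^{i\xi\cdot y}\hat\chi(\xi)\,d\xi,\qquad\hat\chi\in C_0^\infty(\bbR^d),\qquad\chi(0)=1.
\end{equation}
A distribution of order $n$ annihilates a $C^n$ function whose derivatives up to order $n$ vanish on its support \cite[Theorem 2.3.3]{Hor83}. After a cutoff at infinity, which we then remove, this gives
\begin{equation}\label{zero}
T'\big(U(y)\chi(\ep y)\big)=0\qquad\text{for all }\ep>0.
\end{equation}

We compute the limit $\ep\to0$ in momentum space. Put
\begin{equation}
\begin{split}
G_\ep(\om,\theta)&=T'\big(e^{i\om\ell_\theta\cdot y}\chi(\ep y)\big)\\
&=(2\pi)^d\int\ep^{-d}\hat\chi\big((k-\om\ell_\theta)/\ep\big)\,\Delta(k)\tilde T(k)\,dk.
\end{split}
\end{equation}
For small $\ep$ this vanishes in a fixed neighborhood of $\om=0$, and
\begin{equation}\label{G}
\|G_\ep(\om,\theta)\|\leq C_N\,\ep^{-r_0}(1+|\om|)^{r_0+2}.
\end{equation}
Use the formula $e^{-\eta t}t_+^r/r!=(2\pi)^{-1}\int(\eta-i\om)^{-r-1}e^{-i\om t}d\om$ and let $\eta\downarrow0$. Then (\ref{zero}) becomes
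\begin{equation}\label{zero2}
\int_0^{2\pi}e^{il\theta}\int\om^{-r-1}G_\ep(\om,\theta)\,d\om\,d\theta=0.
\end{equation}

By (\ref{G}) the region $|\om|>\ep^{-1/2}$ contributes $O(\ep^{(r-3r_0-2)/2})$, which tends to zero. In the remaining region substitute $k=\om\ell_\theta+\ep\xi$. Then $k^2=O(\ep^{1/2})$ on the support of $\hat\chi$, so the spectrum condition and Lemma \ref{regular} apply. Moreover
\begin{equation}
\Delta(\om\ell_\theta+\ep\xi)=2\om(M+\ep\,\ell_\theta\cdot\xi)+\ep^2\xi^2+2M\ep\,\xi^0
\end{equation}
is affine in $\om$. It equals $-2m$ at a single point $\om_m$. For $m\neq0$ this point tends to $-m/M$, and it is comparable to $-m/M$ uniformly for small $\ep$. Doing the $\om$ integral with the delta functions, the remaining region contributes $(2\pi)^d$ times
\begin{equation}
\int_0^{2\pi}e^{il\theta}\int\hat\chi(\xi)\sum_{\substack{m\neq0\\|\om_m|\leq\ep^{-1/2}}}
\frac{-m\ \Ga_m(\om_m\ell_\theta+\ep\xi)}{\om_m^{r+1}\,(M+\ep\,\ell_\theta\cdot\xi)}\ d\xi\,d\theta.
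\end{equation}
The $m$th term is $O(|m|^{3r_0+1-r})$, uniformly in $\ep$. By dominated convergence and the continuity of $\Ga_m$, the limit is $(-M)^r$ times the integral of (\ref{trig}) against $e^{il\theta}$. By (\ref{zero2}) this is zero for every $|l|>r$, as claimed.

\begin{thm}\label{main}
For the open bosonic string with $4\leq d\leq26$, and for the open superstring with $4\leq d\leq10$, a tempered free field which is local at first order is zero.
\end{thm}

\pr Fix $N\geq1$ and an integer $r\geq3r_0+4$. For $w\in\cW$ put
\begin{equation}
v_w(\theta)=\sum_{m\neq0}m^{-r}\,V_w(-m\ell_\theta/M).
\end{equation}
Apply Lemma \ref{waves} with $r+\beta$ in place of $r$. By the fourth condition, $v_w$ is a trigonometric polynomial of degree at most $r+\beta$. It is linear in $w$, and by (\ref{V})
\begin{equation}
e^{i\theta J}v_w(0)=v_{R_\theta w}(\theta).
\end{equation}
The right side contains only frequencies of size at most $r+\beta+s$. Hence $\Pi_{r+\beta+s}\,v_w(0)=0$.

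Suppose $O\neq0$, and take $w$ and $f_N$ from Lemma \ref{free}. By (\ref{scaling}) and (\ref{V}),
\begin{equation}
v_w(0)=N^{\lambda/2}\sum_{m\neq0}m^{-r}e_m\,\al^2_mf_{N+m}.
\end{equation}
So the sum rules (\ref{sumrule}) hold with $r_1=3r_0+4$ and $s_1=\beta+s$, and these numbers do not depend on $N$. Theorem \ref{single} gives $f_N=0$ for all $N$, a contradiction.
\bigskip

By the discussion in Section \ref{first} we have the following.

\begin{cor} (Nonlocality). Let $O^g$ and $F^g$ be covariant fields as in Section \ref{first}, with $O\neq0$, whose photon amplitudes at first order are those of open string theory. Then their first order commutator cannot both be tempered and vanish at spacelike separation. In particular this holds for $O^g=F^g$. Thus no family of Wightman theories with such an expansion, containing a field strength for the photon, reduces to open string theory at weak coupling.
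\end{cor}

\res
\begin{enumerate}
\item The corollary applies to each finite covariant multiplet of the free observable fields of \cite{Dim02}, \cite{Tom08}, and to every tempered superposition of them. It also excludes a local current or stress tensor which creates one-string states from the vacuum, as these operators do in a large $N$ gauge theory.
\item With $U(n)$ Chan--Paton factors the central $U(1)$ photon has the vertex (\ref{vertex}) on each matrix component. The theorem then applies to each component.
\item The result is about tempered pointlike fields, and temperedness is used twice. It makes $r_0$ independent of the level, and it provides the scales in (\ref{doubling}). We have not excluded fields whose growth in the mass is faster than polynomial. Nor have we excluded algebras of observables attached to regions of finite size which are not generated by tempered fields. Whether these exist in the interacting theory remains open.
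\end{enumerate}

\end{document}
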